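\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BL}{\mathrm{BL}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Fotimes}{\bar{\otimes}}
\newcommand{\dif}{\mathop{}\!\mathrm{d}}

\begin{document}
\title[Kakeya--Brascamp--Lieb via polynomial partitioning]
{Kakeya--Brascamp--Lieb inequalities via polynomial partitioning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
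We give a short proof of Zorin-Kranich's endpoint Kakeya--Brascamp--Lieb
inequalities by applying the Brascamp--Lieb inequality to each cell of a single
polynomial partition.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Brascamp--Lieb inequalities}
A Brascamp--Lieb (BL) inequality, applied to indicator functions, bounds the
volume of a set by the volumes of its projections. We work with the version
that is truncated at both small and large scales; see \cite{BCCT08,Mal22} for
its theory, none of which will be needed.

Throughout the article we fix integers $m\geq 2$ and
$1\leq k_1,\dots,k_m\leq n$, and exponents $p_1,\dots,p_m\in(0,\infty)$ with
\[
P:=p_1+\dots+p_m\geq 1.
\]
We put $n_j:=n-k_j$. For an affine subspace $T\subset\R^n$, let $\pi_T$ be the
orthogonal projection onto the orthogonal complement $T^\perp$ of its
direction. We identify $\R^n/T$ with $T^\perp$.

\begin{definition}\label{def:BL}
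A function is \emph{constant at scale $r$} if its domain has a partition into
cubes of side $r$ such that the function takes a single value on each cube.
Given $R>1$ and subspaces $\vec T=(T_1,\dots,T_m)$ with $\dim T_j=k_j$, let
$\BL_R(\vec T)$ be the best constant in the inequality
\begin{equation}\label{eq:BL}
\int_{B(0,R)}\prod_{j=1}^m f_j(\pi_{T_j}x)^{p_j}\dif x
\leq \BL_R(\vec T)\prod_{j=1}^m\Bigl(\int_{T_j^\perp}f_j\Bigr)^{p_j}
\end{equation}
for integrable functions $f_j\geq 0$ that are constant at scale $1$.
\end{definition}

This constant is denoted by $\BL(\vec T,\vec p,(1,R))$ in \cite{ZK20}. It lies
between $\abs{B(0,1/2)}$ and $\abs{B(0,R)}$: for the lower bound test with unit
cubes centered at the origin, and for the upper bound use $f_j\leq\int f_j$.

\subsection{Multilinear Kakeya inequalities}
In a Kakeya--Brascamp--Lieb (KBL) inequality, each $T_j$ in \eqref{eq:BL} is
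allowed to range over a family of subspaces. The model case is the multilinear
Kakeya inequality, proved away from the endpoint by Bennett, Carbery, and Tao
\cite{BCT06}. A short proof with an $R^\epsilon$ loss is in \cite{Gut15}.

Guth \cite{Gut10} reached the endpoint by constructing an algebraic
hypersurface that has large \emph{visibility} in prescribed cubes. He used cup
products in the cohomology of projective space, which Carbery and Valdimarsson
\cite{CV13} replaced by the Borsuk--Ulam theorem. Zhang \cite{Zha18} extended
the method to scale-invariant BL data, and Zorin-Kranich \cite{ZK20} to the
setting of Definition~\ref{def:BL}. All four papers rely on the visibility
lemma, whose proofs involve mollifying in the space of polynomials and
discretizing the space of ellipsoids. The last two also require wedge product
estimates and an integral-geometric formula to exploit it.

\subsection{Main result}
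We give a new proof of the following theorem. The letter $C$ stands for
constants that depend on $n$ alone, and $X\lesssim Y$ means $X\leq CY$.

\begin{theorem}[{\cite[Theorem 1.3]{ZK20}}]\label{thm:uniform}
Let $R>1$, and let $\calT_j$ be families of $k_j$-dimensional affine subspaces
of $\R^n$ such that $\BL_R(\vec T)\leq A$ on
$\calT_1\times\dots\times\calT_m$. If the functions
$f_{j,T}:T^\perp\to[0,\infty)$, $T\in\calT_j$, are constant at scale $1$, then
\[
\int_{B(0,R)}\prod_{j=1}^m\Bigl(\sum_{T\in\calT_j}f_{j,T}(\pi_Tx)\Bigr)^{p_j}\dif x
\leq C^PA\prod_{j=1}^m\Bigl(\sum_{T\in\calT_j}\int f_{j,T}\Bigr)^{p_j}.
\]
\end{theorem}

Guth's endpoint theorem is the case $m=n$, $k_j=1$, $p_j=1/(n-1)$,
$R\to\infty$.

The idea is as follows. Polynomial partitioning cuts space into cells, each
inside a unit cube and each carrying at most a fraction $R^{-n}$ of the
left-hand side. A $k$-plane meets only $\lesssim R^k$ cells. By Fubini's
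theorem, this bounds the total volume of the projections of the cells along any
$k$-dimensional direction. The BL inequality bounds the volume of each cell by
its projections, and H\"older's inequality sums these bounds. Visibility, convex
geometry, and exterior algebra play no role.

\subsection{A more precise KBL inequality}
The same argument gives the refinement in \cite{ZK20} that assumes no uniform
bound on the BL constants. For measure spaces $(X_j,w_j)$ and a function
$B:X_1\times\dots\times X_m\to(0,\infty)$, put
\[
\Gamma(B;w_1,\dots,w_m):=\inf\prod_{j=1}^m\Bigl(\int F_j\dif w_j\Bigr)^{p_j},
\]
with the infimum over measurable $F_j:X_j\to[0,\infty)$ such that
$B(x_1,\dots,x_m)\prod_jF_j(x_j)^{p_j}\geq1$ everywhere. Substituting
$F_j^{p_j/P}$ for $F_j$ shows that $\Gamma$ is the $P$-th power of the Fremlin
tensor product norm used in \cite{ZK20}:
\[
\Gamma(B;w_1,\dots,w_m)=\norm{B^{-1/P}}^P_{\Fotimes_{j=1}^mL^{P/p_j}(w_j)}.
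\]
By homogeneity, for every $\lambda\geq0$,
\begin{equation}\label{eq:Gamma}
\lambda\leq B\prod_{j=1}^mF_j^{p_j}\ \text{ everywhere}
\quad\implies\quad
\lambda\,\Gamma\leq\prod_{j=1}^m\Bigl(\int F_j\dif w_j\Bigr)^{p_j}.
\end{equation}
Also, $\Gamma<\infty$ if the measures $w_j$ are finite and $B$ is bounded below
by a positive constant.

Let $\calQ_R$ be the set of half-open unit lattice cubes within distance $R$ of
the origin.

\begin{theorem}\label{thm:affine}
Let $R>1$, and let $\calT_j$ be non-empty families of $k_j$-dimensional affine
subspaces of $\R^n$, with repetitions allowed. Let $f_{j,T}\geq0$ be constant
at scale $1$, with $\sum_{T\in\calT_j}\int f_{j,T}<\infty$. For $Q\in\calQ_R$
define a measure on $\calT_j$ by the weights
$w_{j,Q}(T):=\sup_{x\in Q}f_{j,T}(\pi_Tx)$. Then
\[
\sum_{Q\in\calQ_R}\Gamma(\BL_R;w_{1,Q},\dots,w_{m,Q})
\leq C^P\prod_{j=1}^m\Bigl(\sum_{T\in\calT_j}\int f_{j,T}\Bigr)^{p_j}.
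\]
\end{theorem}

If $f_{j,T}$ is the indicator function of a unit cube containing the point
$\pi_T(T)$, then $w_{j,Q}(T)=1$ whenever $T$ meets $Q$, and the right-hand side
is $C^P\prod_j(\#\calT_j)^{p_j}$. Thus Theorem~\ref{thm:affine} contains
\cite[Theorem 1.5]{ZK20}.

\begin{proof}[Proof of Theorem~\ref{thm:uniform} assuming Theorem~\ref{thm:affine}]
We may suppose that each sum $\sum_T\int f_{j,T}$ is positive and finite. Any
functions $F_j$ admissible in the definition of $\Gamma$ satisfy
$\prod_j(\inf F_j)^{p_j}\geq1/A$. Hence the integral over $Q$ in
Theorem~\ref{thm:uniform} is at most
\[
\prod_{j=1}^m\Bigl(\sum_{T\in\calT_j}w_{j,Q}(T)\Bigr)^{p_j}
\leq A\,\Gamma(\BL_R;w_{1,Q},\dots,w_{m,Q}).
\]
Now sum over $Q\in\calQ_R$.
\end{proof}

\subsection{KBL inequality for varieties}
The most general result of \cite{ZK20} concerns real algebraic varieties. The
degree of a $k$-dimensional variety $H\subset\R^n$ is that of its complex
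Zariski closure. We discard the lower-dimensional set of points of $H$ at which
this closure is not smooth of dimension $k$. What remains is a manifold with
tangent spaces $T_xH$ and locally finite $k$-dimensional surface measure
$\sigma_H$.

\begin{theorem}[{\cite[Theorem 1.7]{ZK20}}]\label{thm:varieties}
Let $R>1$, and let $H_j\subset\R^n$ be algebraic varieties of dimensions $k_j$.
Put $B(x_1,\dots,x_m):=\BL_R(T_{x_1}H_1,\dots,T_{x_m}H_m)$. Then
\[
\sum_{Q\in\calQ_R}\Gamma(B;\sigma_{H_1}|_Q,\dots,\sigma_{H_m}|_Q)
\leq C^P\prod_{j=1}^m(\deg H_j)^{p_j}.
\]
\end{theorem}

Section~\ref{sec:poly} collects three facts about polynomial partitions, and
Section~\ref{sec:affine} proves Theorem~\ref{thm:affine}, hence
Theorem~\ref{thm:uniform}. Section~\ref{sec:varieties} is needed only for
Theorem~\ref{thm:varieties}. There we do use visibility, but it turns out that
the partitioning polynomial already has the required visibility, by another
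application of Fubini's theorem.

The partition is that of Guth and Katz \cite{GK15}. Adding the lattice
hyperplanes to it, and weighting the cubes by the quantity to be estimated, are
devices from \cite{Gut10}; see also \cite{CV13} and
\cite[Proposition 3.1]{ZK20}. The closest precedent that we know is
\cite[Theorem 1]{Gut10}, where the ham sandwich theorem alone gives a weaker
estimate that does not count multiplicities of tubes. What appears to be new is
the application of the BL inequality to the cells themselves, together with
Lemma~\ref{lem:vis}.

\subsection{Notation and classical results}
We write $\abs{E}$ for the Lebesgue measure of $E$ in the Euclidean space in
which it is considered, such as $\R^n$, $T$, or $T^\perp$. A point has measure
$1$ in dimension $0$. Balls $B(x,r)$ are open. Besides Sard's theorem and, in
Section~\ref{sec:varieties}, the area formula, we use two results.

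\smallskip\noindent
\emph{The polynomial ham sandwich theorem} \cite{ST42}. Given $N\geq1$ finite
absolutely continuous measures on $\R^n$, there is a non-zero polynomial $q$ of
degree $\lesssim N^{1/n}$ such that each of the measures gives the same mass to
$\{q>0\}$ and $\{q<0\}$.

\smallskip\noindent
\emph{B\'ezout's inequality} \cite[Example 12.3.1]{Ful98}. On a complex affine
variety $X$ of pure dimension $k$, any $k$ polynomials of degree at most $D$
have at most $D^k\deg X$ isolated common zeros.

\section{Polynomial partitions}\label{sec:poly}
The results of this section are standard. We include their proofs.

\subsection{Construction of the cells}
\begin{proposition}[{cf.\ \cite{GK15}}]\label{prop:partition}
Let $R>1$, $G:\calQ_R\to[0,\infty)$, and $\calG:=\sum_QG(Q)$. There is a
non-zero square-free polynomial $q$ of degree $D\lesssim R$ whose zero set $Z$
contains the boundary of every $Q\in\calQ_R$, and such that
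\begin{equation}\label{eq:small}
R^nG(Q)\abs{\Omega}\leq\calG
\end{equation}
for every $Q\in\calQ_R$ and every connected component $\Omega$ of
$Q\setminus Z$.
\end{proposition}

\begin{proof}
Let $\mu$ be the measure with density $\sum_QG(Q)\one_Q$. Choose successively
polynomials $q_i$ of degree $\lesssim2^{i/n}$ such that $q_i$ bisects the
restriction of $\mu$ to each of the $2^{i-1}$ sets on which
$q_1,\dots,q_{i-1}$ have prescribed non-zero signs. Stop at the index $s$ with
$R^n\leq2^s<2R^n$. The product $q_1\cdots q_s$ has degree $\lesssim R$. A
connected set on which it does not vanish lies in a single sign set, so it has
$\mu$-measure at most $2^{-s}\calG\leq R^{-n}\calG$. Multiply this product by
all factors $x_i-l$ with $1\leq i\leq n$, $l\in\mathbb Z$, $\abs l\leq R+1$,
and delete repeated factors.
\end{proof}

We call the components in Proposition~\ref{prop:partition} \emph{cells}. They
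are disjoint bounded open sets whose boundaries lie in $Z$. We write
$\Omega(x)$ for the cell containing $x$, with $\Omega(x):=\emptyset$ on the
null set $Z$.

\subsection{Cells met by a plane}
The next bound is of Milnor--Thom type, see \cite{Mil64,War68}, and the proof
is the usual count of critical points.

\begin{lemma}\label{lem:count}
An affine subspace $L$ of dimension $k\geq1$ meets at most $D^k$ cells.
\end{lemma}

\begin{proof}
Identify $L$ with $\R^k$ and let $h:=q|_L$. Suppose that distinct cells
$\Omega_1,\dots,\Omega_N$ meet $L$. Each $U_i:=\Omega_i\cap L$ is bounded and
open in $L$, and $h$ is non-zero on $U_i$ and zero on its boundary. Hence, for
all small $a\in\R^k$, the function $\abs{h-\langle a,\cdot\rangle}$ attains a
positive maximum over $\overline{U_i}$ inside $U_i$, and there $\nabla h=a$. By
Sard's theorem we can take $a$ to be a regular value of $\nabla h$. The $N$
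solutions of $\nabla h=a$ so obtained are then non-degenerate, hence isolated
in $\mathbb C^k$, and B\'ezout's inequality gives $N\leq D^k$.
\end{proof}

\subsection{Translates}
For $Q\in\calQ_R$ and $v\in\R^n\setminus\{0\}$, Guth's \emph{directed volume}
\cite{Gut10} is
\[
\s_Q(v):=\abs v\int_{v^\perp}\#\bigl(Z\cap\overline Q\cap(y+\R v)\bigr)\dif y,
\]
and $\s_Q(0):=0$.

\begin{lemma}\label{lem:translate}
For all $Q\in\calQ_R$ and $v\in\R^n$,
\[
\abs{\{x\in Q: x+v\notin\Omega(x)\}}\leq\s_Q(v)\lesssim R\abs v.
\]
\end{lemma}

\begin{proof}
If $x\in Q\setminus Z$ and $x+v\notin\Omega(x)$, then the segment $[x,x+v]$
meets $\partial\Omega(x)\subset Z\cap\overline Q$. On a line parallel to $v$
that contains $N$ points of $Z\cap\overline Q$, such $x$ occupy length at most
$N\abs v$. This gives the first inequality. Almost every such line is not
contained in $Z$ and therefore has $N\leq D$. Since the projection of
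$\overline Q$ to $v^\perp$ has measure $\lesssim1$, the second inequality
follows.
\end{proof}

From now on $\delta:=c/R$, where $c=c(n)\in(0,1)$ is so small that
\begin{equation}\label{eq:delta}
\s_Q(v)\leq1/4\quad\text{for all }Q\in\calQ_R\text{ and }\abs v\leq\delta.
\end{equation}

\section{Proof of Theorem~\ref{thm:affine}}\label{sec:affine}

\subsection{The BL inequality for sets}
Since \eqref{eq:BL} only accepts locally constant functions, it bounds a set in
terms of the projections of a slightly thicker set.

\begin{lemma}\label{lem:BL}
Let $E\subset\R^n$ be measurable with diameter at most $\sqrt n$. Let $U$ be a
bounded open set with $\abs{U\cap B(x,\delta)}\geq\frac12\abs{B(x,\delta)}$ for
all $x\in E$. Then, for all subspaces $T_j$ of dimensions $k_j$,
\[
R^n\abs E\leq C^P\,\BL_R(\vec T)\prod_{j=1}^m\bigl(R^{n_j}\abs{\pi_{T_j}U}\bigr)^{p_j}.
\]
\end{lemma}

\begin{proof}
Partition $T_j^\perp$ into a grid of cubes $I$ of side $\delta$, and let
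\[
g_j:=\sum_I\delta^{-n_j}\abs{3I\cap\pi_{T_j}U}\,\one_I,
\qquad\text{so that}\qquad
\int g_j=3^{n_j}\abs{\pi_{T_j}U}.
\]
If $x\in E$ and $\pi_{T_j}x\in I$, then $U\cap B(x,\delta)$ has measure
$\gtrsim\delta^n$ and projects into $3I\cap\pi_{T_j}U$, with fibers of measure
at most $(2\delta)^{k_j}$. Hence $g_j(\pi_{T_j}x)\gtrsim1$ on $E$. Cover $E$ by
$\lesssim1$ balls of radius $c=\delta R$, and apply on each of them the
inequality \eqref{eq:BL}, translated and dilated by $\delta$. This gives
\[
\abs E\leq C^P\int_E\prod_{j=1}^mg_j(\pi_{T_j}x)^{p_j}\dif x
\leq C^P\delta^n\,\BL_R(\vec T)\prod_{j=1}^m\Bigl(\delta^{-n_j}\int g_j\Bigr)^{p_j}.
\qedhere
\]
\end{proof}

\subsection{Summation over the cells}
\begin{proof}[Proof of Theorem~\ref{thm:affine}]
Let $G(Q):=\Gamma(\BL_R;w_{1,Q},\dots,w_{m,Q})$. This is finite because
$w_{j,Q}(T)\leq\int f_{j,T}$. We may suppose that $\calG:=\sum_QG(Q)>0$. Apply
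Proposition~\ref{prop:partition} to $G$. For a cell $\Omega$, let $Q_\Omega$ be
the cube containing it, and put
\begin{align*}
\Omega'&:=\bigl\{x\in\Omega:\abs{\Omega\cap B(x,\delta)}\geq\tfrac12\abs{B(x,\delta)}\bigr\},\\
S_j(\Omega)&:=R^{-k_j}\sum_{T\in\calT_j}w_{j,Q_\Omega}(T)\,\abs{\pi_T\Omega}.
\end{align*}
(Cells are shrunk in a similar way in \cite{Gut16}.) We make three estimates.

\emph{The sets $\Omega'$ fill half of each cube.}
Averaging Lemma~\ref{lem:translate} over $v\in B(0,\delta)$ and using
\eqref{eq:delta}, we get
\[
\int_Q\frac{\abs{B(x,\delta)\setminus\Omega(x)}}{\abs{B(x,\delta)}}\dif x\leq\frac14.
\]
The integrand exceeds $1/2$ outside the sets $\Omega'$. Hence
$\sum_{\Omega\subset Q}\abs{\Omega'}\geq1/2$, and so
\begin{equation}\label{eq:half}
\calG\leq2\sum_\Omega G(Q_\Omega)\abs{\Omega'}.
\end{equation}

\emph{Each cell is controlled by its projections.}
Lemma~\ref{lem:BL} with $E=\Omega'$ and $U=\Omega$ holds for every tuple
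$\vec T$. Thus \eqref{eq:Gamma}, with $F_j(T)=R^{n_j}\abs{\pi_T\Omega}$, gives
\[
R^nG(Q_\Omega)\abs{\Omega'}\leq C^P\prod_{j=1}^m\bigl(R^nS_j(\Omega)\bigr)^{p_j}.
\]
By \eqref{eq:small}, the left-hand side is also at most $\calG$. Taking the
geometric mean of these two bounds with weights $1/P$ and $1-1/P$, we obtain
\begin{equation}\label{eq:cell}
G(Q_\Omega)\abs{\Omega'}\lesssim\calG^{1-1/P}\prod_{j=1}^mS_j(\Omega)^{p_j/P}.
\end{equation}

\emph{The projections have bounded overlap.}
Fix $T\in\calT_j$ and write $f_{j,T}=\sum_Ia_I\one_I$ with disjoint unit cubes
$I$. Let $f^*:=\sum_Ia_I\one_{I^*}$, where $I^*$ is the closed
$\sqrt n$-neighborhood of $I$. Then $\int f^*\lesssim\int f_{j,T}$, and
$w_{j,Q_\Omega}(T)\leq f^*(y)$ for all $y\in\pi_T\Omega$. By
Lemma~\ref{lem:count}, applied to the plane $\pi_T^{-1}(y)$, each $y$ belongs
to at most $D^{k_j}$ of the sets $\pi_T\Omega$. Therefore
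\[
\sum_\Omega w_{j,Q_\Omega}(T)\abs{\pi_T\Omega}
\leq\sum_\Omega\int_{\pi_T\Omega}f^*\lesssim R^{k_j}\int f_{j,T},
\]
and summing over $T$ gives
\begin{equation}\label{eq:sum}
\sum_\Omega S_j(\Omega)\lesssim\sum_{T\in\calT_j}\int f_{j,T}.
\end{equation}

Combining \eqref{eq:half}, \eqref{eq:cell}, H\"older's inequality with
exponents $P/p_j$, and \eqref{eq:sum}, we find
\[
\calG\lesssim\calG^{1-1/P}\prod_{j=1}^m\Bigl(\sum_{T\in\calT_j}\int f_{j,T}\Bigr)^{p_j/P}.
\]
Divide by $\calG^{1-1/P}$ and raise to the power $P$.
\end{proof}

\section{Proof of Theorem~\ref{thm:varieties}}\label{sec:varieties}
Let $G(Q):=\Gamma(B;\sigma_{H_1}|_Q,\dots,\sigma_{H_m}|_Q)<\infty$, suppose
that $\calG:=\sum_QG(Q)>0$, and apply Proposition~\ref{prop:partition}. We
replace the cells in $Q$ by one convex body $K_Q$. After Lemma~\ref{lem:vis},
the argument follows the plan of \cite{Zha18} and \cite[\S3]{ZK20}, with a
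single hypersurface in place of a measure on polynomials.

\subsection{Visibility}
Since $q$ is square-free, the set $\{q=0,\ \nabla q=0\}$ has dimension at most
$n-2$. We omit it from all integrals over $Z$, which are taken with respect to
surface measure, and write $\nu:=\nabla q/\abs{\nabla q}$. The area formula for
the projection onto $v^\perp$ gives
\[
\s_Q(v)=\int_{Z\cap\overline Q}\abs{\langle v,\nu(z)\rangle}\dif z.
\]
As $\partial Q\subset Z$, this is a norm with $\s_Q(v)\geq2\abs v$. By
\eqref{eq:delta}, the symmetric convex body $K_Q:=\{v:\s_Q(v)\leq1/2\}$
contains $B(0,\delta)$, and its diameter is at most $1/2$. The following
estimate takes the place of Guth's visibility lemma.

\begin{lemma}\label{lem:vis}
For every $Q\in\calQ_R$ we have $R^nG(Q)\abs{K_Q}\leq2\calG$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:translate}, for each $v\in K_Q$ we have $x+v\in\Omega(x)$ on
at least half of $Q$. Hence
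\[
\tfrac12\abs{K_Q}\leq\int_Q\abs{\{v\in K_Q:x+v\in\Omega(x)\}}\dif x
\leq\int_Q\abs{\Omega(x)}\dif x.
\]
Multiply by $R^nG(Q)$ and use \eqref{eq:small}.
\end{proof}

\subsection{Wedge estimate}
For a linear subspace $T$ with orthonormal basis $e_1,\dots,e_k$, put
\[
W_Q(T):=\int_{(Z\cap\overline Q)^k}
\abs[\big]{\det\bigl(\langle\nu(z_i),e_l\rangle\bigr)_{i,l=1}^k}\dif z_1\cdots\dif z_k,
\]
with $W_Q(\{0\}):=1$. This does not depend on the basis and is continuous in
$T$.

\begin{lemma}[{cf.\ \cite[Theorem 3.1]{Zha18}, \cite[Corollary 3.6]{ZK20}}]\label{lem:wedge}
For every linear subspace $T$ we have
$\abs{\pi_TK_Q}\lesssim\abs{K_Q}\,W_Q(T)$.
\end{lemma}

\begin{proof}
Write $K:=K_Q$ and $k:=\dim T$. Each fiber of $2K=K+K$ over $\pi_TK$ contains a
translate of $K\cap T$, so $\abs{\pi_TK}\,\abs{K\cap T}\leq2^n\abs K$. It
remains to prove
\[
W_Q(T)\,\abs{K\cap T}\geq1/k!.
\]
We use induction on $k$, the case $k=0$ being trivial. Let $T'$ be the span of
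$e_1,\dots,e_{k-1}$, and let $h:=\max_{u\in K\cap T}\langle u,e_k\rangle$. The
body $K\cap T$ contains two opposite cones of height $h$ over $K\cap T'$, so
\[
\abs{K\cap T}\geq\frac{2h}{k}\abs{K\cap T'}.
\]
By homogeneity, $\s_Q(u)\geq\abs{\langle u,e_k\rangle}/(2h)$ for all $u\in T$.
Fix $z_1,\dots,z_{k-1}$ and expand the determinant in $W_Q(T)$ along its last
row. It becomes $\langle\nu(z_k),u\rangle$, where $u\in T$ is the vector of
cofactors, and $\langle u,e_k\rangle$ is the determinant in $W_Q(T')$. The
integral in $z_k$ is $\s_Q(u)$, so $W_Q(T)\geq W_Q(T')/(2h)$. Multiplying the
two lower bounds closes the induction.
\end{proof}

\subsection{Intersection multiplicity estimate}
Averaging B\'ezout's inequality over translates is a technique from
\cite{BG11,Zha18}.

\begin{lemma}[{cf.\ \cite[\S3.2]{ZK20}}]\label{lem:bezout}
For every $k$-dimensional variety $H\subset\R^n$,
\[
\sum_{Q\in\calQ_R}\int_{H\cap Q}W_Q(T_xH)\dif\sigma_H(x)\lesssim R^k\deg H.
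\]
\end{lemma}

\begin{proof}
Consider the map between $kn$-dimensional manifolds
\[
\Psi:H\times Z^k\to(\R^n)^k,\qquad\Psi(x,z_1,\dots,z_k):=(z_1-x,\dots,z_k-x).
\]
Let $e_1,\dots,e_k$ be an orthonormal basis of $T_xH$. The differential of
$\Psi$ maps $\prod_iT_{z_i}Z$ isometrically onto $\prod_i\nu(z_i)^\perp$, and
the image of $e_l$ has component $-\langle\nu(z_i),e_l\rangle$ along the $i$-th
normal. So the Jacobian of $\Psi$ is
$J=\abs{\det(\langle\nu(z_i),e_l\rangle)}$. Points $x,z_i\in\overline Q$
satisfy $\abs{z_i-x}\leq\sqrt n$. By the area formula, the sum in the lemma is
therefore at most
\[
\int_{\abs{y_1},\dots,\abs{y_k}\leq\sqrt n}
\#\bigl(\Psi^{-1}(y)\cap\{J\neq0\}\bigr)\dif y.
\]
Each point counted here is determined by a solution $x\in H$ of
\[
q(x+y_1)=\dots=q(x+y_k)=0
\]
at which the differentials of these $k$ polynomials are linearly independent on
$T_xH$. Such a solution is isolated in the complex Zariski closure of $H$. By
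B\'ezout's inequality there are at most $D^k\deg H$ of them.
\end{proof}

\subsection{Conclusion of the proof}
Since $K_Q+B(0,\delta)\subset2K_Q$, Lemma~\ref{lem:BL} applies with $E=K_Q$ and
$U$ the interior of $2K_Q$. Together with Lemma~\ref{lem:wedge} it shows that,
for every tuple $\vec T$,
\[
\bigl(R^n\abs{K_Q}\bigr)^{1-P}
\leq C^P\,\BL_R(\vec T)\prod_{j=1}^m\bigl(R^{-k_j}W_Q(T_j)\bigr)^{p_j}.
\]
Put $S_j(Q):=R^{-k_j}\int_{H_j\cap Q}W_Q(T_xH_j)\dif\sigma_{H_j}(x)$. Then
\eqref{eq:Gamma} yields
\[
\bigl(R^n\abs{K_Q}\bigr)^{1-P}G(Q)\leq C^P\prod_{j=1}^mS_j(Q)^{p_j}.
\]
Multiply this by the $(P-1)$-th power of the inequality in Lemma~\ref{lem:vis}
and take $P$-th roots, to get
\[
G(Q)\lesssim\calG^{1-1/P}\prod_{j=1}^mS_j(Q)^{p_j/P}.
\]
Summing over $Q$ with H\"older's inequality and Lemma~\ref{lem:bezout} gives
$\calG\lesssim\calG^{1-1/P}\prod_j(\deg H_j)^{p_j/P}$, which proves
Theorem~\ref{thm:varieties}.\qed

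\end{document}
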